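\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}

\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator*{\Res}{Res}

\title[The characteristic variety of isometric embeddings]{On the singularities of the characteristic variety of isometric embeddings}
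\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bryant, Griffiths and Yang conjectured that the real characteristic variety of an $n$-manifold isometrically embedded in $\bR^{n(n+1)/2}$ is singular when $n\geq5$. We prove that this holds for every nondegenerate second fundamental form when $n\geq 10$, and that it fails on an open set of second fundamental forms when $n=5$. The case $n=6$ was known, and we do not decide $n=7,8,9$. We also show that there is always a real point of multiplicity at least $\sqrt n-O(\log n)$, which is optimal up to the error term. The main tool is a $K$-theoretic bound for linear spaces of real matrices of bounded corank.
\end{abstract}

\maketitle

\section*{Introduction}

Let $M$ be a Riemannian manifold of dimension $n\geq 2$, isometrically immersed in $\bR^{n(n+1)/2}$. Fix a point of $M$ and let $V\simeq\bR^n$ be the cotangent space there. The second fundamental form is a linear map from the normal space to $\Sym^2V$, and it is called \emph{nondegenerate} if it is injective. Its image is then a subspace $W\subset\Sym^2V$ of codimension $n$. Every such subspace occurs, as one sees by taking graphs of quadratic maps. For $\xi\in V$ we put
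$$A_W(\xi):V\to\Sym^2V/W,\qquad \eta\mapsto \xi\eta \bmod W.$$
After a choice of bases, $A_W$ is a square matrix of linear forms. The \emph{characteristic variety} is the real algebraic set
$$\Xi_W=\{[\xi]\in\bP(V)\ |\ h_W(\xi)=0\}\subseteq\bR\bP^{n-1},\qquad h_W=\det A_W.$$
A point of $\Xi_W$ is \emph{singular} if $dh_W$ vanishes there, and its \emph{multiplicity} is the order of vanishing of $h_W$. All points are understood to be real.
\smallskip

The matrix $A_W$ is the symbol of the linearized isometric embedding system. Smoothness of $\Xi_W$ is the geometric condition needed to treat this system as one of real principal type. The basic source of singularities is given by the loci
$$\cD_r(W)=\{[\xi]\in\bP(V)\ |\ \dim\Ker A_W(\xi)\geq r\},$$
whose points have multiplicity at least $r$. Over $\bC$ these loci are non-empty as soon as $r^2\leq n-1$. The problem is whether they have real points. In their study of the system, Bryant, Griffiths and Yang \cite{BGY} obtained the following.

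\begin{theorem*}
\
\begin{enumerate}[(a)]
\item If $n=3,4$, then $\Xi_W$ is smooth for general $W$.
\item If $n=6,10,14,\dots$, then $\Xi_W$ is singular.
\end{enumerate}
\end{theorem*}

They conjectured that $\Xi_W$ is singular for all $n\geq5$. Han and Khuri \cite{HK} confirmed this, in every dimension $n\geq 5$, for general $W$ sufficiently close to the span of the products $e_ie_j$, $i\neq j$, of the vectors of a basis. Here we consider the conjecture with no restriction on $W$. In other words, we ask whether the singularities can be avoided by a good choice of the second fundamental form. In the first dimension concerned, they can.

\begin{thmA}[Smooth characteristic varieties]
Let $n=5$. There is a non-empty open set, in the Euclidean topology, of subspaces $W$ for which $\Xi_W$ is smooth.
\end{thmA}

The example is the Hessian of Cartan's isoparametric cubic \cite{Car}. In higher dimension the conjecture is true for every $W$.

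\begin{thmB}[Singularities of the characteristic variety]
Let $n=6$ or $n\geq10$. Then $\cD_2(W)\neq\emptyset$ for every $W$, so $\Xi_W$ is always singular. For general $W$, the singular locus equals $\cD_2(W)$ and has dimension $n-5$.
\end{thmB}

Our arguments do not decide the dimensions $n=7,8,9$ (see Remark \ref{REM:789}). For large $n$ they show that the real singularities are almost as deep as the complex ones.

\begin{thmC}[Points of high multiplicity]
For every $n$ and every $W$, one has $\cD_r(W)\neq\emptyset$ for some
$$r\geq\sqrt n-\tfrac12\log_2(n+1)-\tfrac72.$$
For general $W$, every point of $\Xi_W$ has multiplicity at most $\sqrt{n-1}$.
\end{thmC}

The existence of these points is a question about linear spaces of real matrices. Spaces of invertible matrices are governed by the Radon--Hurwitz numbers \cite{Ad,ALP}. Spaces of matrices of bounded corank have been studied in \cite{Re,FFL,FL}, among other places, and one of the main tools there is the parity of the degree of a determinantal variety. The variety of $n\times n$ matrices of corank at least $2$ has degree $n^2(n^2-1)/12$, which is odd exactly when $n\equiv2\bmod 4$. This accounts for the list $6,10,14,\dots$ above.

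The closest earlier result is due to Causin \cite{Cau}, who used the cofactor matrix and $K$-theory to bound the spaces of matrices of \emph{even} order and corank at most $1$. For even $n$, the non-emptiness in Theorem B follows from his bound, which we recall in Lemma \ref{LEM:Causin}. Odd order and higher corank are covered by the next statement.

\begin{thmD}[Real matrices of bounded corank]
Let $A:\bR^k\to M_n(\bR)$ be a linear map, with $n\geq2$ and $1\leq k\leq n^2$. Let $r$ be the largest corank of $A(x)$ for $x\neq0$.
\begin{enumerate}[(a)]
\item If $n$ is odd and $r\leq1$, then $2^{\lfloor (k-1)/2\rfloor}$ divides $n^2-1$.
\item In all cases, $k\leq (r+3)^2+(r+3)\big(1+\log_2(n+1)\big)$.
\end{enumerate}
\end{thmD}

For $1\leq r<n$, the non-zero members of a general space of dimension $(r+1)^2$ have corank at most $r$. So by (b) the largest dimension of a space with this property is $r^2+O(r\log n)$.

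To prove Theorem D we detect a real kernel of dimension at least $2s$ by means of an isotropic $s$-plane in its complexification. This replaces a real Grassmannian by a complex one. The obstruction becomes a holomorphic Euler characteristic, which can be computed in closed form.
\medskip

In Section \ref{SEC:setup} we recall the origin of $A_W$ and describe $\Xi_W$ locally for general $W$. Section \ref{SEC:five} contains the proof of Theorem A. In Section \ref{SEC:degeneracy} we construct and compute the obstruction, and we prove Theorem D. Theorems B and C are deduced in Section \ref{SEC:higher}.

\section{Second fundamental forms and quadrics}
\label{SEC:setup}

Consider an infinitesimal variation of the immersion. Its tangential part is dual to a $1$-form $\eta$, and we call its normal part $\phi$. The induced variation of the metric is
$$2\Sym(\nabla\eta)-2\langle \mathrm{II},\phi\rangle .$$
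If the second fundamental form $\mathrm{II}$ is nondegenerate, the last term is an arbitrary section of $W$, and it determines $\phi$. So the linearized problem is equivalent to the system $\eta\mapsto\Sym(\nabla\eta)\bmod W$, whose symbol is $A_W$.

A choice of basis of $\Sym^2V/W$ turns the quotient map into a surjection $B:\Sym^2V\to\bR^n$ with kernel $W$, that is, into a system of $n$ independent quadrics. We regard $B$ as a symmetric bilinear map, so that $A_W(\xi)=B(\xi,\cdot)$. We say that a property holds for \emph{general} $W$ if it holds outside a semialgebraic subset of positive codimension in the Grassmannian.
\smallskip

Suppose that $A_W(\xi_0)$ has corank $r\geq1$. In suitable bases, and for $\xi$ near $\xi_0$, we can write
$$A_W=\begin{pmatrix}P&Q\\R&T\end{pmatrix},\qquad \sigma=T-RP^{-1}Q,$$
with $P$ invertible of order $n-r$. The $r\times r$ matrix $\sigma$ satisfies
\begin{equation}
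\label{EQ:Schur}
\sigma(\xi_0)=0,\qquad h_W=\det P\cdot\det\sigma,\qquad \dim\Ker A_W=\dim\Ker\sigma .
\end{equation}
Hence $[\xi_0]$ has multiplicity at least $r$. In particular $\cD_2(W)\subseteq\Sing(\Xi_W)$ for every $W$. The following transversality statement is standard.

\begin{proposition}
\label{PROP:general}
Let $W$ be general.
\begin{enumerate}[(a)]
\item If $A_W(\xi)$ has corank $r$ and $\xi\neq0$, then $r^2\leq n-1$ and $h_W$ vanishes to order exactly $r$ at $[\xi]$.
\item $\Sing(\Xi_W)=\cD_2(W)$, and this set is either empty or of dimension $n-5$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $\xi\neq0$, multiplication by $\xi$ embeds $V$ in $\Sym^2V$. So the linear map $B\mapsto B(\xi,\cdot)$ from $\Hom(\Sym^2V,\bR^n)$ to $\Hom(V,\bR^n)$ is surjective. By parametric transversality, for $B$ outside a set of measure zero, the map $\xi\mapsto B(\xi,\cdot)$ is transverse on $V\setminus\{0\}$ to every rank stratum. The exceptional set is semialgebraic and invariant under change of basis in $\bR^n$. Thus transversality holds for general $W$.

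Transversality at $\xi_0$ means that $\sigma$ is a submersion to $M_r(\bR)$ there. Since $\sigma$ vanishes along the ray through $\xi_0$, its restriction to an affine chart of $\bP(V)$ is still a submersion. In particular $r^2\leq n-1$. By \eqref{EQ:Schur}, up to a unit, $h_W$ is locally the pull-back of the determinant on $M_r(\bR)$ under this submersion.

The determinant vanishes to order $r$ at the origin, which gives (a). Its singular points are the matrices of corank at least $2$. For $r\geq2$ these form a real algebraic set of codimension $4$ at each of its points, which gives (b).
\end{proof}

\section{A smooth characteristic variety in dimension five}
\label{SEC:five}

Let $V$ be the space of real symmetric $3\times3$ matrices of trace zero. Define $B:\Sym^2V\to V$ by
$$B(X,Y)=XY+YX-\tfrac23\tr(XY)I .$$
With respect to the trace form, $B(X,\cdot)$ is the Hessian at $X$ of Cartan's cubic $\frac13\tr(X^3)$. This Hessian is well known in other contexts (see for instance \cite{NTV}). We only need its determinant.

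\begin{lemma}
\label{LEM:Cartan}
One has $\det B(X,\cdot)=\frac23\tr(X^2)\det X$.
\end{lemma}

\begin{proof}
Both sides are invariant under conjugation by $\mathrm{SO}(3)$, so we may take $X=\diag(a,b,c)$ with $a+b+c=0$. The three matrices $E_{ij}+E_{ji}$, $i<j$, are eigenvectors of $B(X,\cdot)$, with eigenvalues $a+b=-c$, $a+c=-b$ and $b+c=-a$.

The diagonal matrices in $V$ form an invariant plane, which we identify with $(1,1,1)^\perp\subset\bR^3$. On this plane $B(X,\cdot)$ is $2X$ followed by orthogonal projection. Its determinant there is
$$\tfrac43(ab+bc+ca)=-\tfrac23(a^2+b^2+c^2).$$
Multiplying by $-abc$ gives the formula.
\end{proof}

\begin{proof}[Proof of Theorem A]
By Lemma \ref{LEM:Cartan}, some $B(X,\cdot)$ is invertible. So $B$ is surjective and $W=\Ker B$ has codimension $5$. The factor $\tr(X^2)$ has no real zero other than $X=0$. Therefore $\Xi_W$ is the real cubic $\det X=0$, and $h_W$ is a unit times $\det X$ near it.

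Every point of this cubic is represented by a conjugate of $X_0=\diag(1,-1,0)$. The derivative of $\det$ at $X_0$ in the direction $\diag(1,1,-2)\in V$ equals $2$. Hence $h_W$ and $dh_W$ have no common zero on $\bR\bP^4$. By compactness, the same holds for all subspaces near $W$.
\end{proof}

\begin{remark}
An open set contains general subspaces. For these, the complex quintic $h_W=0$ has $5^2(5^2-1)/12=50$ points of corank $2$. Theorem A says that it can happen that none of them is real.
\end{remark}

\section{Real degeneracy loci}
\label{SEC:degeneracy}

In this section $A:\bR^k\to M_n(\bR)$ is any linear map. We write $K(\cdot)$ for complex topological $K$-theory. Let $L$ be the complexification of the tautological line bundle on $\bR\bP^{k-1}$, so that $L^{2}$ is trivial. We use the following theorem of Adams \cite[Theorem 7.3]{Ad}:
\begin{equation}
\label{EQ:Adams}
1-[L]\ \text{ has order }\ 2^{\lfloor (k-1)/2\rfloor}\ \text{ in }\ K(\bR\bP^{k-1}).
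\end{equation}

\subsection{Isotropic subspaces and a divisibility criterion}
Fix $1\leq s\leq n$. Let $G=G(s,n)$ be the Grassmannian of $s$-dimensional subspaces of $\bC^n$, and let $S$ be its tautological subbundle. For a bundle $F$ we put $\lambda_t(F)=\sum_j t^j[\bigwedge^jF]$.

We need two standard consequences of the Schubert cell decomposition (see \cite{At}). First, $K(\bR\bP^{k-1}\times G)=K(\bR\bP^{k-1})\otimes K(G)$. Second, $K(G)$ is generated by holomorphic bundles. So, by the Hirzebruch--Riemann--Roch theorem,
$$\chi:K(G)\to\bZ,\qquad \chi(\alpha)=\int_G\ch(\alpha)\td(G)$$
is a well defined additive map. For $b\in\bZ$ we set
$$\chi_b(n,s)=\chi\Big([\det S]^{\,b-s}\cdot\lambda_{-1}(S\otimes S)\cdot\lambda_1(S^{\oplus n})\Big).$$

\begin{proposition}
\label{PROP:criterion}
Assume that $A(x)$ has corank less than $2s$ for every $x\neq0$. Then, for every $b$, the integer $\chi_b(n,s)$ is even and $2^{\lfloor (k-1)/2\rfloor}$ divides $\frac12\chi_b(n,s)$.
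\end{proposition}

\begin{proof}
Let $q$ be the complex bilinear extension to $\bC^n$ of the Euclidean product. On $\bR\bP^{k-1}\times G$ consider the bundle
$$F=(L\otimes S^{\oplus n})\oplus(S\otimes S).$$
Its dual has a continuous section. The value at $([x],\Lambda)$ consists of the map $x\otimes w\mapsto A(x)w\in\bC^n$, for $w\in\Lambda$, together with the bilinear form $q|_\Lambda$.

At a zero of this section, $\Lambda$ would be an isotropic subspace of $(\Ker A(x))\otimes\bC$. The form $q$ is nondegenerate on the latter space, because it is positive definite on its real points. This would force $\dim\Ker A(x)\geq2s$. So the section has no zeros. Its Koszul complex is therefore exact, and $\lambda_{-1}(F)=0$.

Write $\lambda_1(S^{\oplus n})=\alpha^++\alpha^-$, where $\alpha^+$ collects the even exterior powers and $\alpha^-$ the odd ones. Since $L^2$ is trivial, the relation $\lambda_{-1}(F)=0$ reads
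$$\lambda_{-1}(S\otimes S)\cdot\big(\alpha^+-[L]\,\alpha^-\big)=0 .$$
Multiply by $[\det S]^{b-s}$ and apply $\mathrm{id}\otimes\chi$. We obtain $c^+-c^-[L]=0$ in $K(\bR\bP^{k-1})$, where $c^\pm$ are integers with $c^++c^-=\chi_b(n,s)$. Taking ranks gives $c^+=c^-$. Thus $\frac12\chi_b(n,s)(1-[L])=0$, and we conclude by \eqref{EQ:Adams}.
\end{proof}

\subsection{Computation of the Euler characteristic}
Let $x_1,\dots,x_s$ be the Chern roots of $S^*$. For a symmetric power series $\varphi$ one has the classical formula
\begin{equation}
\label{EQ:integration}
\int_{G(s,n)}\varphi=\frac1{s!}\,\big[(x_1\cdots x_s)^{n-1}\big]\ \varphi(x)\prod_{i\neq j}(x_i-x_j),
\end{equation}
where the square brackets extract a coefficient. Indeed, on a Schur polynomial $s_\mu$ both sides equal $1$ if $\mu=((n-s)^s)$ and $0$ otherwise. On the left this is Schubert calculus, and on the right it is the orthogonality of the characters of $\mathrm{U}(s)$.

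\begin{lemma}
\label{LEM:coefficient}
For all $n,s,b$,
$$\chi_b(n,s)=\frac{2^{2s^2+s}}{s!}\,\big[(v_1\cdots v_s)^{n-2}\big]\ \prod_{i\neq j}(v_i^2-v_j^2)\prod_{i=1}^s\frac{1}{(1-v_i^2)^{2s}}\left(\frac{1-v_i}{1+v_i}\right)^{b}.$$
\end{lemma}

\begin{proof}
Put $z_i=e^{-x_i}$. The tangent bundle of $G$ has class $n[S^*]-[S^*\otimes S]$, so
$$\td(G)=\prod_i\Big(\frac{x_i}{1-z_i}\Big)^n\prod_{i\neq j}\frac{1-z_i/z_j}{x_i-x_j}.$$
By \eqref{EQ:integration} we get
$$\chi_b(n,s)=\frac1{s!}\Res_{x=0}\ \prod_{i\neq j}\Big(1-\frac{z_i}{z_j}\Big)\prod_{i<j}\frac{(1-z_iz_j)^2}{z_iz_j}\prod_i\frac{1-z_i^2}{z_i}\Big(\frac{1+z_i}{1-z_i}\Big)^n z_i^{\,b}\,dx_i .$$
In each variable make the change of coordinate $v_i=\tanh(x_i/2)$, which preserves residues. Then $z_i=(1-v_i)/(1+v_i)$, and
\begin{gather*}
\frac{1+z_i}{1-z_i}=\frac1{v_i},\qquad \frac{1-z_i^2}{z_i}\,dx_i=\frac{8v_i\,dv_i}{(1-v_i^2)^2},\\
\Big(1-\frac{z_i}{z_j}\Big)\Big(1-\frac{z_j}{z_i}\Big)=\frac{-4(v_i-v_j)^2}{(1-v_i^2)(1-v_j^2)},\qquad
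\frac{(1-z_iz_j)^2}{z_iz_j}=\frac{4(v_i+v_j)^2}{(1-v_i^2)(1-v_j^2)} .
\end{gather*}
Each pair $i<j$ contributes $-16(v_i^2-v_j^2)^2$ to the numerator. The total power of $2$ is $4\binom s2+3s=2s^2+s$. Each $1-v_i^2$ occurs in the denominator with exponent $2(s-1)+2=2s$. The remaining factor is $\prod_i z_i^{\,b}v_i^{1-n}dv_i$, and the formula follows.
\end{proof}

For $1\leq s\leq m$ we put
$$D(m,s)=\prod_{i,j=1}^s\frac{m-s+i+j-1}{i+j-1}.$$

\begin{proposition}
\label{PROP:values}
\
\begin{enumerate}[(a)]
\item If $n\geq3$ is odd, then $\chi_{-1}(n,1)=2(n^2-1)$.
\item If $1\leq s\leq m$, then $\chi_0(2m,s)=2^{2s^2+s}D(m,s)$.
\item The $2$-adic valuation of $D(m,s)$ is at most $s\log_2(2m)$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{(a)} Since $n-2$ is odd, Lemma \ref{LEM:coefficient} gives
$$\chi_{-1}(n,1)=8\,[v^{n-2}]\frac{(1+v)^2}{(1-v^2)^3}=16\,[v^{n-3}]\frac1{(1-v^2)^3}=16\binom{(n+1)/2}{2}=2(n^2-1).$$

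\textbf{(b)} Put $t_i=v_i^2$ in Lemma \ref{LEM:coefficient}. Then
$$\frac{\chi_0(2m,s)}{2^{2s^2+s}}=\frac1{s!}\big[(t_1\cdots t_s)^{m-1}\big]\prod_{i\neq j}(t_i-t_j)\prod_i(1-t_i)^{-2s}.$$
By \eqref{EQ:integration} for $G(s,m)$, this is the coefficient of $s_{((m-s)^s)}(t)$ in the Schur expansion of $\prod_i(1-t_i)^{-2s}$. By Cauchy's identity, that coefficient is the dimension of the irreducible representation of $\mathrm{GL}_{2s}$ with highest weight $((m-s)^s,0^s)$. Weyl's dimension formula gives $D(m,s)$.

\textbf{(c)} For fixed $i$, both the numerators and the denominators in $D(m,s)$ run through $s$ consecutive positive integers. So for each $l\geq1$ the number of multiples of $2^l$ among these numerators exceeds the number among these denominators by at most one. All numerators are smaller than $2m$, so there is no excess when $2^l>2m$. Summing over $i$ and $l$ gives the bound.
\end{proof}

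\subsection{Application to spaces of matrices}

\begin{proof}[Proof of Theorem D]
Claim (a) is Proposition \ref{PROP:criterion} with $s=1$ and $b=-1$, combined with Proposition \ref{PROP:values}(a).

For (b) we may assume $r<n$, since $k\leq n^2$. If $n$ is odd, add a zero row and a zero column to $A$. In either case we have a linear family of matrices of even order $2m\leq n+1$. Its largest corank $r'$ satisfies $r'\leq r+1$ and $r'<2m$.

Let $s=\lfloor r'/2\rfloor+1$. Then $s\leq m$ and $r'<2s\leq r+3$. Proposition \ref{PROP:criterion} with $b=0$, together with Proposition \ref{PROP:values}(b) and (c), gives
$$\Big\lfloor\frac{k-1}2\Big\rfloor\leq 2s^2+s-1+s\log_2(2m).$$
Hence $k\leq(2s)^2+2s\big(1+\log_2(2m)\big)$, and (b) follows.
\end{proof}

\section{The singular locus of the characteristic variety in higher dimension}
\label{SEC:higher}

For matrices of even order and corank at most one we use Causin's bound \cite{Cau}. We include his short argument.

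\begin{lemma}[Causin]
\label{LEM:Causin}
Let $n$ be even, and let $A:\bR^k\to M_n(\bR)$ be a linear map such that $A(x)$ has corank at most $1$ for all $x\neq0$. Then $2^{\lfloor (k-1)/2\rfloor}$ divides $n$.
\end{lemma}

\begin{proof}
Put $U(x)=A(x)+\sqrt{-1}\,\cof A(x)$, where $\cof$ denotes the cofactor matrix. For $x\neq 0$ write $A(x)=P\diag(d_1,\dots,d_n)Q$, with $P,Q\in\mathrm{SO}(n)$ and $d_j\in\bR$. Then $P^{-1}U(x)Q^{-1}$ is diagonal, with entries $d_j+\sqrt{-1}\prod_{l\neq j}d_l$. At most one $d_j$ vanishes, so $U(x)$ is invertible.

Since $n$ is even, $U(-x)=-U(x)$. So the restriction of $U$ to the unit sphere trivializes $L^{\oplus n}$ on $\bR\bP^{k-1}$, and \eqref{EQ:Adams} applies.
\end{proof}

\begin{proof}[Proof of Theorem B]
Suppose that $\cD_2(W)=\emptyset$, and apply the results above to $A=A_W$, with $k=n$.

If $n$ is even, then $2^{n/2-1}$ divides $n$ by Lemma \ref{LEM:Causin}. This is false for $n=6$. It is also false for $n\geq10$, where $2^{n/2-1}>n$.

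If $n$ is odd, then $2^{(n-1)/2}$ divides $n^2-1$ by Theorem D(a). One of $n-1$ and $n+1$ is congruent to $2$ modulo $4$, so the largest power of $2$ dividing $n^2-1$ is at most $2(n+1)$. For $n\geq11$ we have $2^{(n-1)/2}>2(n+1)$, a contradiction.

Thus $\cD_2(W)\neq\emptyset$, and $\Xi_W$ is singular by \eqref{EQ:Schur}. The statement for general $W$ follows from Proposition \ref{PROP:general}(b).
\end{proof}

\begin{proof}[Proof of Theorem C]
Let $r$ be the largest integer with $\cD_r(W)\neq\emptyset$. Theorem D(b) with $k=n$ gives
$$n\leq(r+3)^2+(r+3)\big(1+\log_2(n+1)\big)\leq\Big(r+\tfrac72+\tfrac12\log_2(n+1)\Big)^2,$$
which is the first claim. The second is Proposition \ref{PROP:general}(a).
\end{proof}

\begin{remark}
For general $W$, the singularities found in Theorem B are visible in the real set $\Xi_W$ itself, and not only in its equation. By the proof of Proposition \ref{PROP:general}, there are points of corank exactly $2$. Near such a point $\Xi_W$ is the product of $\bR^{n-5}$ with the cone $\{ad=bc\}\subset\bR^4$ over a torus. So $\Xi_W$ is not a topological manifold.
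\end{remark}

\begin{remark}
\label{REM:789}
A smooth characteristic variety exists for $n\leq5$, by Proposition \ref{PROP:general} and Theorem A. None exists for $n=6$ or $n\geq10$. For $n=7,8,9$ the divisibility conditions of Theorem D(a) and Lemma \ref{LEM:Causin} are satisfied, and we do not know the answer.

For $n=7$ and $n=8$, a proof that $\cD_2(W)$ is always non-empty would have to use the symmetry $A_W(\xi)\eta=A_W(\eta)\xi$. Indeed, the cross product on $\bR^7$ and the multiplication of octonions give $n$-dimensional spaces of $n\times n$ matrices whose non-zero members have corank $1$ and $0$ respectively.
\end{remark}

\end{document}
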